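\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\kcp}{\K[\mathscr{C}(P)]}
\newcommand{\kop}{\K[\mathscr{O}(P)]}
\newcommand{\dmax}{d_{\max}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{introdef}{Definition}
\numberwithin{equation}{section}

\title{A short proof of the level criterion for the Ehrhart ring of the chain polytope of a poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\kcp$ be the Ehrhart ring of the chain polytope of a finite poset $P$, and let $\omega$ be its canonical ideal. Miyazaki characterized the level and anticanonical level properties of $\kcp$ by alternating sequences in $P$. We give a short, self-contained proof of his theorem. We represent a monomial by a schedule, which gives each element of $P$ a starting time and a finishing time. A single formula then produces generators of all possible degrees.

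The same method proves that the symbolic and ordinary powers of $\omega$ agree, and that the degrees of the generators of $\omega^{(n)}$ form an interval for every integer $n$.
\end{abstract}

\section{Introduction}

Stanley \cite{sta2} attached two lattice polytopes to a finite poset $P$, the order polytope $\mathscr{O}(P)$ and the chain polytope $\mathscr{C}(P)$, and proved that their Ehrhart polynomials agree. The Ehrhart ring $\kop$ over a field $\K$ is the ring introduced by Hibi \cite{hib}. Miyazaki \cite{m1,m2} found the degrees of the generators of its canonical and anticanonical ideals by means of ``sequences with condition N''. Haase, Kohl and Tsuchiya \cite{hkt} gave another level criterion for $\kop$, in terms of weighted digraphs.

Miyazaki treated the ring $\kcp$ in \cite{m3}, using the following variant of condition N.

\begin{introdef}[see Definition \ref{def:zigzag}]
A possibly empty sequence $y_0>x_1<y_1>\cdots<y_{t-1}>x_t$ in $P$ has \emph{condition N$'$} if $x_j\not<y_i$ whenever $i\le j-2$.
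\end{introdef}

Such a sequence has a weight $q^{(n)}$ for each integer $n$, and it is called $q^{(n)}$-reduced if every shortcut lowers this weight. The main theorem of \cite{m3} states that $\kcp$ is level (resp.\ anticanonical level) exactly when no nonempty sequence with condition N$'$ is $q^{(1)}$-reduced (resp.\ $q^{(-1)}$-reduced).

The only proof known to us is the original one. Its longest part builds a generator from a reduced sequence, by correcting an initial function $t$ times while maintaining five inductive hypotheses \cite[Lemmas 4.13 and 4.14]{m3}. Further arguments splice maximal chains, first to analyze a given generator and then to lower its degree.

Here we regard the elements of $P$ as jobs, each with a starting time and a finishing time, as in the critical path method \cite{kw}. Comparisons of maximal chains then reduce to two telescoping sums, and the induction is replaced by the formula \eqref{eq:formula}. This proves the level criterion (Theorem \ref{thm:level}). The formula contains the degree as a parameter, so the theorem of \cite{m3} on consecutive degrees needs no further argument, and we obtain it for all $\omega^{(n)}$ (Theorem \ref{thm:degrees}). We also reprove the results of \cite{m3} on symbolic powers (Theorem \ref{thm:powers}) and on the comparison with $\kop$ (Corollary \ref{cor:hibi}).

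Several ideas come from the earlier papers. The sequences and their weights are Miyazaki's. So are the method of following tight sequences as far as possible and the resulting degree estimate \cite[Lemma 3.3 and Corollary 3.5]{m1}, as well as the removal of an antichain \cite[Lemmas 4.5 and 4.9]{m3}. The first half of \eqref{eq:formula} is modeled on his function $\nu^{\downarrow}$ for Hibi rings and its truncation \cite[Definition 3.6 and Lemma 3.11]{m1}. What we add is the use of two times for each element, the resulting test for generators (Proposition \ref{prop:test}), and the direct construction of generators for the chain polytope (Proposition \ref{prop:const}). No result of \cite{m1,m2,m3} is used in the proofs.

\section{Preliminaries}

Fix a field $\K$ and a nonempty finite poset $P$. Adjoin a least element $-\infty$ and a greatest element $\infty$, and put $P^-=P\cup\{-\infty\}$, $P^+=P\cup\{\infty\}$ and $P^\pm=P^-\cup P^+$. We write $x\lessdot y$ when $y$ covers $x$. For a set $B$, we write $\chi_B$ for its characteristic function and $\xi^+(B)$ for $\sum_{b\in B}\xi(b)$.

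For $n\in\Z$ and $x<y$ in $P^\pm$, put
\[
\delta_n(x,y)=\max\{n\ell\mid \text{there is a chain } x=z_0\lessdot z_1\lessdot\cdots\lessdot z_\ell=y\}.
\]
This is the quasi-distance $q^{(n)}\mathrm{dist}(x,y)$ of \cite{m2,m3}. Concatenating chains gives
\begin{equation}\label{eq:super}
\delta_n(x,z)+\delta_n(z,y)\le\delta_n(x,y)\qquad(x<z<y).
\end{equation}

The chain polytope $\mathscr{C}(P)$ consists of the $v\in\R^P$ with $v\ge0$ and $v^+(C)\le1$ for all maximal chains $C$ of $P$. Let $\cS^{(n)}$ be the set of $\xi\in\Z^{P^-}$ such that
\[
\xi(z)\ge n\quad(z\in P),\qquad
\xi(-\infty)-\xi^+(C)\ge n\quad(C\text{ a maximal chain of }P).
\]
Give the Laurent monomial $T^\xi=\prod_{x\in P^-}T_x^{\xi(x)}$ the degree $\xi(-\infty)$. The Ehrhart ring $\kcp$ is spanned by the $T^\xi$ with $\xi\in\cS^{(0)}$.

We use the theorems of Hochster and Danilov--Stanley \cite[Theorems 6.10 and 6.31]{bg}: a normal affine semigroup ring is Cohen--Macaulay, and the monomials in the relative interior of its cone span its canonical module. Thus the canonical ideal $\omega$ of $\kcp$ is spanned by the $T^\xi$ with $\xi\in\cS^{(1)}$.

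Let $\omega^{(n)}$ be the $n$-th power of $\omega$ in the group of divisorial fractional ideals. For $n>0$ this is the symbolic power. By a \emph{generator} we mean a member of the minimal monomial generating set. The ring is \emph{level} \cite{sta1} if the generators of $\omega$ all have one degree, and \emph{anticanonical level} \cite{pag} if those of $\omega^{(-1)}$ do.

\begin{definition}
An \emph{$n$-schedule} is a pair of maps $s\colon P^+\to\Z$ and $f\colon P^-\to\Z$ such that $s\le f$ on $P$ and the \emph{slack}
\[
\sigma(x,y)=s(y)-f(x)-\delta_n(x,y)
\]
is nonnegative for all $x<y$ in $P^\pm$. A pair $(x,y)$ with slack $0$ is \emph{tight}. We call $(s,f)$ an $n$-schedule \emph{of} the map $\xi\in\Z^{P^-}$ given by
\[
\xi(z)=f(z)-s(z)+n\quad(z\in P),\qquad \xi(-\infty)=s(\infty)-f(-\infty).
\]
\end{definition}

Along any chain $-\infty=c_0<c_1<\cdots<c_{r+1}=\infty$, the slacks telescope:
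\begin{equation}\label{eq:chain}
\sum_{i=0}^r\sigma(c_i,c_{i+1})
=\xi(-\infty)-\sum_{i=1}^r(\xi(c_i)-n)-\sum_{i=0}^r\delta_n(c_i,c_{i+1}).
\end{equation}
So the total slack of a chain is the same for all $n$-schedules of $\xi$. If $C=\{c_1,\dots,c_r\}$ is a maximal chain of $P$, this total is $\xi(-\infty)-\xi^+(C)-n$.

\begin{lemma}\label{lem:schedule}
A map $\xi\in\Z^{P^-}$ belongs to $\cS^{(n)}$ if and only if it has an $n$-schedule.
\end{lemma}

\begin{proof}
The ``if'' part follows from $s\le f$ and \eqref{eq:chain}. For the converse we invert Stanley's transfer map \cite{sta2}. Put $f(-\infty)=0$ and $s(\infty)=\xi(-\infty)$, and for $z\in P$ define recursively
\[
f(z)=\xi(z)+\max_{x\lessdot z}f(x),\qquad s(z)=n+\max_{x\lessdot z}f(x).
\]
Then $f-s=\xi-n\ge0$ on $P$. Also $s(y)\ge f(x)+n$ whenever $x\lessdot y$. This is clear for $y\in P$, and it holds for $y=\infty$ because then $f(x)=\xi^+(C)$ for some maximal chain $C$. Adding these inequalities along saturated chains gives $\sigma\ge0$.
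\end{proof}

\section{Powers of the canonical ideal}

The following description is standard in toric geometry; see also \cite[Proposition 3.2]{m3}.

\begin{prop}\label{prop:basis}
For every $n\in\Z$, the ideal $\omega^{(n)}$ is spanned by the $T^\xi$ with $\xi\in\cS^{(n)}$.
\end{prop}

\begin{proof}
Let $E$ be the Ehrhart ring of any full-dimensional lattice polytope, and let $\lambda_1,\dots,\lambda_m$ be the primitive integral forms defining the facets of its cone. Let $M_n$ be the span of the $T^\xi$ with $\lambda_i(\xi)\ge n$ for all $i$. Then $M_0=E$, and $M_1$ is the canonical ideal.

Each $\lambda_i$ takes the value $n$ on some exponent of $M_n$. Indeed, take a lattice point with $\lambda_i=n$ and add a large multiple of a lattice point in the relative interior of the $i$-th facet. A colon of monomial fractional ideals is spanned by monomials, so it follows that $M_a:M_b=M_{a-b}$. Hence $M_a=E:M_{-a}$ is divisorial, and
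\[
E:(E:M_aM_b)=E:(M_{-a}:M_b)=M_{a+b}.
\]
Thus $M_n=M_1^{(n)}$.

For $\mathscr{C}(P)$ the facet forms are $\xi(z)$ and $\xi(-\infty)-\xi^+(C)$. None is redundant, since $-\chi_{\{z\}}$ and $\chi_C+(\#C-1)\chi_{\{-\infty\}}$ each make only the corresponding form negative.
\end{proof}

Consequently, for $\xi\in\cS^{(n)}$, the monomial $T^\xi$ is a generator of $\omega^{(n)}$ if and only if $\xi$ cannot be written as $\eta+\zeta$ with $\eta\in\cS^{(n)}$ and $0\ne\zeta\in\cS^{(0)}$.

Next we apply to schedules the rounding used in \cite[\S2]{m2} and \cite[\S3]{m3}.

\begin{thm}[{\cite[Theorem 3.8]{m3}}]\label{thm:powers}
For $m\ge1$ we have $\omega^{(m)}=\omega^m$ and $\omega^{(-m)}=(\omega^{(-1)})^m$. Moreover, $\kcp$ is generated in degree $1$.
\end{thm}

\begin{proof}
Let $\xi\in\cS^{(mn)}$, and take an $mn$-schedule $(s,f)$ of $\xi$ with $f(-\infty)=0$. Since $\delta_{mn}=m\delta_n$, the pair
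\[
\bigl(\lfloor (s+j)/m\rfloor,\ \lfloor (f+j)/m\rfloor\bigr)\qquad(0\le j<m)
\]
is an $n$-schedule of some $\xi_j\in\cS^{(n)}$. Hermite's identity $\sum_j\lfloor(a+j)/m\rfloor=a$ gives $\xi=\sum_j\xi_j$. Taking $n=\pm1$ proves the nontrivial inclusions in the first assertion. If $n=0$ and $m=\xi(-\infty)$, then each $\xi_j(-\infty)$ equals $1$, which proves the second.
\end{proof}

\section{Criteria for the level and anticanonical level properties of $\kcp$}

From now on we fix $n\in\Z$ and write $\delta=\delta_n$. The level property is the case $n=1$, and the anticanonical level property is the case $n=-1$.

\begin{definition}\label{def:zigzag}
A \emph{zigzag} is a sequence $Z$ of the form
\[
-\infty=x_0<y_0>x_1<y_1>\cdots>x_t<y_t\qquad(t\ge0)
\]
with $y_0,x_1,\dots,y_{t-1},x_t\in P$ and $y_t\in P^+$. Its \emph{ascents} are the pairs $(x_i,y_i)$, its \emph{descents} are the pairs $(y_{i-1},x_i)$, and its \emph{end} is $y_t$. For $0\le i\le j\le t$ put
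\[
q_{ij}=\sum_{\ell=i}^{j}\delta(x_\ell,y_\ell)-\sum_{\ell=i+1}^{j}\delta(x_\ell,y_{\ell-1}),
\qquad q^{(n)}(Z)=q_{0t}.
\]
We call $Z$ \emph{complete} if $y_t=\infty$. A complete zigzag has \emph{condition N$'$} if $x_j\not<y_i$ whenever $i\le j-2$. It is \emph{$q^{(n)}$-reduced} if $\delta(x_i,y_j)<q_{ij}$ whenever $i<j$ and $x_i<y_j$.
\end{definition}

As in \cite{m3}, we identify a complete zigzag with its inner sequence $y_0,x_1,\dots,y_{t-1},x_t$, so that $-\infty<\infty$ is the empty sequence. Condition N$'$ says that the lower member of a descent is never strictly below the upper member of an earlier descent. It forces the $x_i$ to be distinct, so we may define
\[
d_0=\delta(-\infty,\infty),\qquad
\dmax=\max\{q^{(n)}(Z)\mid Z\text{ has condition N}'\}.
\]
Since $\sigma(-\infty,\infty)\ge0$, every monomial of $\omega^{(n)}$ has degree at least $d_0$.

\begin{lemma}\label{lem:reduced}
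The maximum $\dmax$ is attained by a $q^{(n)}$-reduced sequence with condition N$'$.
\end{lemma}

\begin{proof}
Take a shortest sequence attaining it. Suppose that $i<j$, $x_i<y_j$ and $\delta(x_i,y_j)\ge q_{ij}$. Deleting the descents $(y_i,x_{i+1}),\dots,(y_{j-1},x_j)$ preserves condition N$'$ and changes the weight by $\delta(x_i,y_j)-q_{ij}\ge0$. This contradicts our choice.
\end{proof}

Given an $n$-schedule, we call a zigzag \emph{tight} if all its ascents are tight.

\begin{lemma}\label{lem:upper}
If an $n$-schedule of $\xi$ has a complete tight zigzag, then $\xi(-\infty)\le\dmax$.
\end{lemma}

\begin{proof}
Let $Z$ be a shortest complete tight zigzag. It has condition N$'$, for if $x_j<y_i$ with $i\le j-2$, we could descend from $y_i$ directly to $x_j$. Telescoping gives
\[
\xi(-\infty)=\sum_{i=0}^t\bigl(s(y_i)-f(x_i)\bigr)-\sum_{i=1}^t\bigl(s(y_{i-1})-f(x_i)\bigr)
\le q^{(n)}(Z)\le\dmax.\qedhere
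\]
\end{proof}

\begin{lemma}\label{lem:reach}
Let $Y$ be the set of ends of the tight zigzags of an $n$-schedule, and assume that $\infty\notin Y$. If $(z,w)$ is tight, then $w\in Y$ in each of the following cases:
\begin{enumerate}
\item $z=-\infty$;
\item $z\in P$ and $z<y$ for some $y\in Y$;
\item $z\in Y$ and $s(z)=f(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, $-\infty<w$ is a tight zigzag. In the second, append $z,w$ to a tight zigzag ending at $y$. In the third, take a tight zigzag with last ascent $(x,z)$. By \eqref{eq:super} we have $\sigma(x,w)\le\sigma(x,z)+\sigma(z,w)=0$, so its end $z$ can be replaced by $w$.
\end{proof}

We can now recognize generators.

\begin{prop}\label{prop:test}
Let $\xi\in\cS^{(n)}$. Then $T^\xi$ is a generator of $\omega^{(n)}$ if and only if every $n$-schedule of $\xi$ has a complete tight zigzag.
\end{prop}

\begin{proof}
Assume the condition on schedules, and let $\xi=\eta+\zeta$ with $\eta\in\cS^{(n)}$ and $\zeta\in\cS^{(0)}$. Choose an $n$-schedule of $\eta$ and a $0$-schedule of $\zeta$. Their sum is an $n$-schedule of $\xi$, and the slacks add. So a complete tight zigzag of the sum is also tight for the schedule of $\zeta$. All weights vanish for $n=0$, so Lemma \ref{lem:upper} gives $\zeta(-\infty)\le0$. Hence $\zeta=0$, and $T^\xi$ is a generator.

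Conversely, suppose that some $n$-schedule of $\xi$ has no complete tight zigzag, and let $Y\subset P$ be as in Lemma \ref{lem:reach}. Let $A$ be the antichain of those maximal elements $a$ of $Y$ for which $\xi(a)>n$.

We claim that $A$ meets every maximal chain $C=\{c_1<\dots<c_r\}$ with $\xi(-\infty)-\xi^+(C)=n$. Put $c_0=-\infty$ and $c_{r+1}=\infty$. By \eqref{eq:chain}, all pairs $(c_i,c_{i+1})$ are tight. Since $c_1\in Y$ and $c_{r+1}\notin Y$, there is an $i$ with $c_i\in Y$ and $c_{i+1}\notin Y$. By Lemma \ref{lem:reach}, $c_i$ is maximal in $Y$ and $s(c_i)<f(c_i)$. Thus $c_i\in A$.

Now $\zeta=\chi_{A\cup\{-\infty\}}$ lies in $\cS^{(0)}$, and the claim shows that $\xi-\zeta\in\cS^{(n)}$. So $T^\xi$ is not a generator.
\end{proof}

Next we construct generators.

\begin{prop}\label{prop:const}
Let $Z$ be a $q^{(n)}$-reduced sequence with condition N$'$, and let $d$ be an integer with $d_0\le d\le q^{(n)}(Z)$. Then $\omega^{(n)}$ has a generator of degree $d$.
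\end{prop}

\begin{proof}
Put $g_k=q_{0k}$ for $0\le k<t$, and $g_t=d$. For $x\in P^-$ and $y\in P^+$ define
\begin{equation}\label{eq:formula}
f(x)=\min_{k:\ x<y_k}\bigl(g_k-\delta(x,y_k)\bigr),\qquad
s(y)=\max_{x<y}\bigl(f(x)+\delta(x,y)\bigr).
\end{equation}
The slacks are nonnegative by definition. For $x<z<y_k$, \eqref{eq:super} gives
\[
f(x)+\delta(x,z)\le g_k-\delta(x,y_k)+\delta(x,z)\le g_k-\delta(z,y_k),
\]
so $s(z)\le f(z)$. Thus $(s,f)$ is an $n$-schedule of some $\xi\in\cS^{(n)}$.

Call $k$ \emph{optimal} for $x$ if it attains the minimum in \eqref{eq:formula}. We always have $s(y_k)\le g_k$. So if $k$ is optimal for $x$, then $(x,y_k)$ is tight and $s(y_k)=g_k$.

Fix $i$, and consider the numbers $q_{0k}-\delta(x_i,y_k)$ for those $k$ with $x_i<y_k$. Condition N$'$ excludes $k\le i-2$. The values at $k=i-1$ (if $i>0$) and at $k=i$ are equal. For $k>i$, the value exceeds the one at $i$ by $q_{ik}-\delta(x_i,y_k)$, which is positive because $Z$ is reduced. So the minimum occurs at $k=i$. Lowering $q_{0t}$ to $d$ affects only the term $k=t$, and therefore
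\[
f(x_i)=\min\{q_{0i}-\delta(x_i,y_i),\ d-\delta(x_i,\infty)\}.
\]
In particular, $i$ or $t$ is optimal for $x_i$, and $f(-\infty)=\min\{0,d-d_0\}=0$.

Let $j\le t$ be least such that $t$ is optimal for $x_j$. Then $s(\infty)=d$, so $T^\xi$ has degree $d$, and the complete zigzag
\[
Z'\colon\quad x_0<y_0>\cdots<y_{j-1}>x_j<\infty
\]
is tight.

By \eqref{eq:formula}, each element of $P^-$ is the lower member of a tight pair, and each element of $P^+$ is the upper member of one. Hence every tight pair extends, downwards and upwards, to a chain from $-\infty$ to $\infty$ of total slack $0$. By \eqref{eq:chain}, this chain has total slack $0$ in every $n$-schedule of $\xi$. So $Z'$ is tight in every $n$-schedule of $\xi$, and $T^\xi$ is a generator by Proposition \ref{prop:test}.
\end{proof}

For $n=\pm1$, the following is the main theorem of \cite{m3}.

\begin{thm}[{\cite[Theorem 4.17]{m3}}]\label{thm:level}
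For each $n\in\Z$, these three statements are equivalent.
\begin{enumerate}
\item All generators of $\omega^{(n)}$ have the same degree. (For $n=1$ this says that $\kcp$ is level, and for $n=-1$ that it is anticanonical level.)
\item The only $q^{(n)}$-reduced sequence with condition N$'$ is the empty one.
\item Every sequence $Z$ with condition N$'$ satisfies $q^{(n)}(Z)\le\delta_n(-\infty,\infty)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). A nonempty reduced sequence has $q_{0t}>\delta(x_0,y_t)=d_0$. If one with condition N$'$ existed, Proposition \ref{prop:const} would give generators of degrees $d_0$ and $d_0+1$.

(2)$\Rightarrow$(3). By Lemma \ref{lem:reduced}, $\dmax$ is the weight $d_0$ of the empty sequence.

(3)$\Rightarrow$(1). By Proposition \ref{prop:test} and Lemma \ref{lem:upper}, the degree of every generator lies between $d_0$ and $\dmax$, and these are equal.
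\end{proof}

Schedules with $s=f$ on $P$ describe the order polytope, which yields the following comparison.

\begin{cor}[{\cite[Corollary 4.18]{m3}}]\label{cor:hibi}
The level property and the anticanonical level property each pass from $\kcp$ to $\kop$.
\end{cor}

\begin{proof}
Extend each $\nu\in\R^{P^-}$ by $\nu(\infty)=0$. The cone over $\mathscr{O}(P)$ has the facet forms $\nu(x)-\nu(y)$ for $x\lessdot y$ in $P^\pm$ \cite[\S1]{sta2}. By the proof of Proposition \ref{prop:basis}, $T^\nu$ lies in the $n$-th divisorial power of the canonical ideal of $\kop$ exactly when all these forms are at least $n$. In that case $s=-\nu$, $f=-\nu$ is an $n$-schedule with $s(\infty)-f(-\infty)=\deg T^\nu$.

Suppose that this schedule has no complete tight zigzag. Let $I\subset P^-$ be the poset ideal generated by $Y\cup\{-\infty\}$. By Lemma \ref{lem:reach}, no tight pair leads from $I$ to its complement. So $T^{\nu-\chi_I}$ lies in the same power. As $T^{\chi_I}\in\kop$, the monomial $T^\nu$ is not a generator.

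By Lemma \ref{lem:upper}, every generator therefore has degree between $d_0$ and $\dmax$. Now apply Theorem \ref{thm:level} with $n=\pm1$.
\end{proof}

The converse fails for both properties \cite[Examples 4.19 and 4.20]{m3}. We illustrate \eqref{eq:formula} with the smallest poset in the first of these families.

\begin{example}
Let $n=1$, and let $P$ have the covering relations
\[
a_1\lessdot a_2\lessdot a_3\lessdot a_4,\qquad
b_1\lessdot b_2\lessdot e\lessdot c_1\lessdot c_2,\qquad
a_1\lessdot e\lessdot a_4.
\]
Then $d_0=6$. The sequence $e,a_1,a_4,e$ has condition N$'$ and is reduced, with $(q_{00},q_{01},q_{02})=(3,5,7)$. For $d=7$, formula \eqref{eq:formula} gives
\[
\begin{array}{c|ccccccccc}
 &a_1&a_2&a_3&a_4&b_1&b_2&e&c_1&c_2\\ \hline
s&1&3&4&5&1&2&3&5&6\\
f&2&3&4&6&1&2&4&5&6\\
\xi&2&1&1&2&1&1&2&1&1
\end{array}
\]
This is the generator of degree $7$ exhibited in \cite{m3}.
\end{example}

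\section{Degrees of the generators of $\omega^{(n)}$}

The construction above determines the whole set of degrees. The cases $n=\pm1$ of the next theorem are \cite[Theorem 5.4]{m3}, since by Lemma \ref{lem:reduced} the maximum $\dmax$ may be taken over reduced sequences. The analogue for Hibi rings is in \cite[\S3]{m2}.

\begin{thm}\label{thm:degrees}
Let $n,d\in\Z$. Then $\omega^{(n)}$ has a generator of degree $d$ if and only if $d_0\le d\le\dmax$.
\end{thm}

\begin{proof}
All monomials of $\omega^{(n)}$ have degree at least $d_0$. Generators have degree at most $\dmax$ by Proposition \ref{prop:test} and Lemma \ref{lem:upper}. For the converse, apply Proposition \ref{prop:const} to the sequence given by Lemma \ref{lem:reduced}.
\end{proof}

\end{document}
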